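# Time crystal behavior of excited eigenstates beyond the linear lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detection of a single atom can set an excited eigenstate of $N$ bosons on a ring into periodic motion. For the rotating soliton of Wilczek's model, simulations indicate that this motion lasts for a time proportional to $N$. We prove that the same Hamiltonian has much longer-lived time crystal eigenstates if the atoms have two internal states. The pattern created by one detection rotates at all times, with an error $O(N^{-1/2})$. After $M\ge2$ detections it survives for a time of order $N^2/\sqrt M$, and we derive the decay law. At a special repulsive coupling, the lifetime after a fixed number of detections is at least of order $N^3$. The quadratic lifetime also holds for spinless bosons with a modified interaction.

---

An energy eigenstate shows no motion in its single-particle density, but motion can be hidden in its correlations. Detecting a particle then selects a phase of this motion and leaves a superposition of neighboring eigenstates. The level spacing sets the period, and the deviation from equal spacing sets the lifetime.

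Wilczek proposed that a ground state of attractive bosons on a ring could break time translation symmetry [1]. This was ruled out for large systems [2]. Syrwid, Zakrzewski and Sacha found the effect in an excited eigenstate of the same model [3]. Their simulations for $N\le50$ gave a lifetime proportional to $N$ after one detection, and to $N^{1/2}$ after detection of a finite fraction of the atoms. The linear time scale reappears in later work on finite-$N$ ground states [4] and anyonic solitons [5]. Unlimited oscillations are known with nonlocal many-body interactions [6], with an exact dynamical symmetry [7], and for noninteracting condensates [8].

Here we raise the exponents of Ref. [3] with ordinary two-body interactions. We replace the soliton by a spin helix. Its mean-field energy is known to be linear in the angular momentum [9], and equal couplings are known to suppress phase diffusion in binary condensates [10]. The new results are a control of the exact spectrum and eigenstates beyond the mean field, and the lifetimes that follow from it.

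We use the criterion of Ref. [3]: after an initial detection, the counting rate at a fixed point must be periodic for a time that diverges as $N\to\infty$ at fixed $g_0N$. Probability distributions are compared in total variation distance. Positive constants $c,C$ do not depend on $N$, $M$ or time, and are locally uniform in the parameters.

Consider bosons on a ring of unit length, with $\hbar=m=1$,

$$
H=\sum_i\frac{p_i^2}{2}+g_0\sum_{i<j}\delta(x_i-x_j),\qquad g_0=\frac{\omega_0u}{N},\qquad \omega_0=2\pi^2. \tag{1}
$$

Each atom has two internal states, regarded as a spin 1/2, on which $H$ does not act. Let $a_l$ and $b_l$ annihilate atoms of momentum $2\pi l$ in these states. Denote by $\psi_{A,B}$ the lowest eigenstate with $A$ and $B$ atoms in the two states, total spin $(A-B)/2$ and total momentum $2\pi B$. Its energy is $E_{A,B}$.

Initially $A+B=N$, and $g_0$ stays fixed when atoms are removed. With $\nu=B/N$ and $\zeta=1-2\nu$, we assume

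$$
0<\zeta<1,\qquad u>-\frac{8}{9(1+3\zeta)}. \tag{2}
$$

This allows any repulsion. For $0.472<\nu<1/2$ and large $N$ it also allows the attraction $g_0(N-1)=-15$ used in Ref. [3]. Let $\mathcal N$ count the atoms outside the modes $a_0$ and $b_1$.

**Theorem 1.** There is $\eta>0$ such that the following holds for large $N$, whenever $z=(A/N,B/N)$ is within $\eta$ of $(1-\nu,\nu)$. The state $\psi_{A,B}$ is nondegenerate, has a gap at least $c$ in its sector, and satisfies $\|\mathcal N\psi_{A,B}\|\le C$. Its energy is

$$
\frac{E_{A,B}}{\omega_0}=B+\frac{u(A+B)(A+B-1)}{2N}+F_N(z)+O(e^{-cN}), \tag{3}
$$

where $F_N$ is analytic and uniformly bounded in a fixed complex neighborhood. With a suitable choice of phases, and with errors measured in norm,

$$
\begin{aligned}
a_0\psi_{A,B}&=\sqrt A\,[\psi_{A-1,B}+O(1/N)],\\
b_1\psi_{A,B}&=\sqrt B\,[\psi_{A,B-1}+O(1/N)],\\
b_1^\dagger a_0\psi_{A,B}&=\sqrt{AB}\,[\psi_{A-1,B+1}+O(1/N)],
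\end{aligned} \tag{4}
$$

and likewise for $a_0^\dagger b_1$. Finally, $F_N(1-\nu,\nu)$ converges, with all its $\nu$-derivatives, to

$$
F=R-2-u+\sum_{k\ge2}\left(2k\sqrt{Y_k}-2k^2-u\right), \tag{5}
$$

where $R$ and $Y_k$ are the largest roots of

$$
R^3-(4+2u)R=4u\zeta,\qquad 4Y(Y-1)(Y-k^2-u)+u^2(Y-\zeta^2)=0. \tag{6}
$$

The excitation energy of $\psi_{A,B}$ is thus extensive. At fixed $A+B$, however, the extensive part of (3) is linear in $B$. Unequal level spacing arises only at order $N^{-2}$, through

$$
\kappa=\partial^2F/\partial\nu^2 .
$$

We first derive the consequences for the dynamics and then prove Theorem 1.

Suppose that $M$ atoms are detected and removed at $t=0$. Each detection records a position $x_i$ and an outcome $\sigma_i=\pm1$ in the basis $(|a\rangle\pm|b\rangle)/\sqrt2$. One more atom is detected at time $t$, with result $(x,\sigma)$. Put $\xi_i=\sigma_ie^{2\pi ix_i}$ and $\xi=\sigma e^{2\pi ix}$, and define

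$$
\prod_{i=1}^M\left(\sqrt{1-\nu}+\sqrt\nu\,\xi_iy\right)=\sum_{j=0}^Mc_jy^j,\qquad
\omega_j=E_{A-M+j-1,B-j+1}-E_{A-M+j,B-j}.
$$

**Theorem 2.** For $1\le M\le\eta N/2$ and every $t$, the joint distribution of all outcomes is within $C\sqrt{M/N}$ of the distribution whose density, relative to uniform outcomes, is

$$
p_t=\sum_{j=0}^M|c_j|^2+2\sqrt{\nu(1-\nu)}\,\mathrm{Re}\Big[\xi\sum_{j=1}^Mc_{j-1}c_j^*e^{-i\omega_jt}\Big]. \tag{7}
$$

*Proof.* The joint counting rates are obtained by labeling $M$ atoms, evolving the others for a time $t$, labeling one more, and measuring the labeled atoms.

Let $\Pi$ project one atom onto the modes $a_0,b_1$. By (4), labeling an atom of $\psi_{A',B'}$ and applying $\Pi$ gives, up to $O(1/N)$,

$$
\sqrt{\tfrac{A'}{A'+B'}}\,|a_0\rangle\psi_{A'-1,B'}+\sqrt{\tfrac{B'}{A'+B'}}\,|b_1\rangle\psi_{A',B'-1}. \tag{8}
$$

Taken as exact, this rule is an isometry. Different $(A',B')$ are accompanied by orthogonal states of the previously labeled atoms, so each step costs $O(1/N)$ on superpositions too. Time evolution multiplies each eigenstate by a phase and adds no error.

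After $M+1$ steps, the exact state with $\Pi$ applied to every labeled atom is therefore within $CM/N$ of the state generated by (8). The latter is normalized and unchanged by these projectors. Its overlap with the exact state has real part at least $1-CM/N$, so the two are within $C\sqrt{M/N}$.

The squared amplitudes generated by (8) describe $M+1$ draws from a two-color urn without replacement. This distribution is within $4(M+1)/N$ of drawing with replacement [11]. At a further cost $C\sqrt{M/N}$ in norm, we may replace the square roots in (8) by $\sqrt{1-\nu}$ and $\sqrt\nu$. Measuring the labeled atoms then gives (7). ∎

For one initial detection, Eq. (7) becomes

$$
p_t=1+2\nu(1-\nu)\,\sigma\sigma_1\cos[2\pi(x-x_1)-\omega_1t]. \tag{9}
$$

The spin-resolved density rotates with period $1/\pi+O(1/N)$, since $\omega_1=\omega_0+O(1/N)$. The error is $O(N^{-1/2})$ uniformly in time, so this pattern never decays.

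More detections populate more levels. By (3), $|\omega_j-\omega_{j+1}|\le C/N^2$. The uniform average of $|c_j|^2$ is the binomial weight $\binom Mj\nu^j(1-\nu)^{M-j}$. Set $\omega=\omega_{\lceil\nu M\rceil}$ and use $2|c_{j-1}c_j|\le|c_{j-1}|^2+|c_j|^2$. The exact distribution at time $t$ then differs from the initial one, shifted rigidly in $x$ by $\omega t/2\pi$, by at most

$$
C\left(\sqrt{M/N}+\sqrt{M-1}\,|t|/N^2\right). \tag{10}
$$

In particular, if a small fraction $\epsilon$ of the atoms is detected, the rotation remains rigid to accuracy $O(\sqrt\epsilon)$ up to times $N^{3/2}$.

The time scale in (10) is sharp when $\kappa\ne0$ and $2\le M=o(N)$. Averaging (7) gives

$$
\frac{\langle\xi_1\xi^*\rangle}{\nu(1-\nu)}=\sum_{j=0}^{M-1}\binom{M-1}{j}\nu^j(1-\nu)^{M-1-j}e^{-i\omega_{j+1}t}+O(\sqrt{M/N}).
$$

Call the modulus of this expression the visibility $V(t)$. For $M=o(N)$, Theorem 1 gives $\omega_j-\omega_{j+1}=\omega_0[\kappa+o(1)]/N^2$ uniformly in $j$. The binomial and central limit theorems yield

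$$
\begin{aligned}
V(\tau N^2)&\to|1-\nu+\nu e^{i\omega_0\kappa\tau}|^{M-1}&&(M\text{ fixed}),\\
V(\tau N^2/\sqrt M)&\to e^{-\nu(1-\nu)\omega_0^2\kappa^2\tau^2/2}&&(1\ll M\ll N).
\end{aligned} \tag{11}
$$

Reference [3] also writes a density-density correlation function in which no atom is removed. Let $n(x)$ be the density of atoms in the state $(|a\rangle+|b\rangle)/\sqrt2$, divided by $N$, and smear it with a bounded function. Its terms involving modes other than $a_0,b_1$ contribute at most $CN^{-1/2}\|(\mathcal N+1)^{1/2}\psi_{A,B}\|$ in norm. The remaining terms are given by (4). After smearing, we obtain, uniformly in $t$,

$$
\langle n(x,t)n(0,0)\rangle=\tfrac14\left[1+2\nu(1-\nu)e^{-i\Delta t/2}\cos(2\pi x-\bar\omega t)\right]+O(N^{-1/2}), \tag{12}
$$

where $\bar\omega=(E_{A-1,B+1}-E_{A+1,B-1})/2$ and

$$
\Delta=E_{A-1,B+1}+E_{A+1,B-1}-2E_{A,B}=\omega_0[\kappa+o(1)]/N^2.
$$

For $\kappa\neq0$, the contrast of the real part is first halved at $t_c\simeq N^2/(3\pi|\kappa|)$. The next result shows that $\kappa$ is generically nonzero, so no exact symmetry makes the levels equidistant. It also shows that $\Delta$ can be tuned to zero.

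**Theorem 3.** For each $\nu$, the curvature $\kappa$ vanishes only at isolated values of $u$. If $\nu$ is close enough to $1/2$, there are couplings $u_N\to u_*\in(0,16)$ at which $\Delta=0$ exactly. At these couplings (12) is periodic at all times, up to its $O(N^{-1/2})$ error, and the last term in (10) can be replaced by $M^{3/2}|t|/N^3$.

*Proof.* Equation (6) gives $Y_k=k^2+u+O(k^{-2})$, uniformly for bounded complex $\zeta$ and $u$. The series (5) can therefore be differentiated term by term. For small $u$,

$$
\begin{aligned}
R&=2+\frac{u(1+\zeta)}2+u^2\left[\frac{1+\zeta}8-\frac{3(1+\zeta)^2}{16}\right]+O(u^3),\\
Y_k&=k^2+u-\frac{u^2(k^2-\zeta^2)}{4k^2(k^2-1)}+O(u^3).
\end{aligned}
$$

Since $\kappa=4\partial_\zeta^2F$, it follows that $\kappa=(2-\pi^2/3)u^2+O(u^3)$, which is negative for small $u\ne0$. Analyticity proves the first claim.

At $\zeta=0$ the roots are simple and explicit: $R=\sqrt{4+2u}$ and $Y_k=(k^2+1+u+D_k)/2$, with $D_k=\sqrt{(k^2-1)(k^2-1+2u)}$. Implicit differentiation gives

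$$
\lim_{\zeta\to0}\frac{\kappa}{u^2}=-\frac{48}{(4+2u)^{5/2}}+\sum_{k\ge2}\frac{2k}{D_kY_k^{3/2}}.
$$

At $u=16$ the first term is $-1/162$, while the terms $k=2$ and $k=3$ exceed $1/176$ and $1/375$. For small $\zeta$, therefore, $\kappa$ changes sign at some $u_*\in(0,16)$.

Now $N^2\Delta$ is continuous in $u$ and converges to $\omega_0\kappa$. It thus has zeros $u_N\to u_*$. The third derivatives of $F_N$ are bounded, so at $u_N$ we have $|\omega_j-\omega_{j+1}|\le CM/N^3$. Repeating the derivation of (10) gives the last claim. ∎

Let us now prove Theorem 1, in four steps.

*First, we bound the number of excited atoms.* Fix $A$, $B$ and the momentum, but allow any total spin $S=(A-B)/2+j$. Put

$$
h_l=l(l-1),\qquad e_{lm}=a_l^\dagger a_m+b_l^\dagger b_m,\qquad n_l=e_{ll},\qquad \rho_k=\sum_le_{l,l+k}.
$$

Subtracting the two explicit terms of (3) from $H/\omega_0$ leaves

$$
K=T+\frac uN\sum_{k\ge1}:\!\rho_k^\dagger\rho_k\!:\,,\qquad T=\sum_lh_ln_l.
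$$

A primed sum omits $l=0,1$, so that $h_l\ge2$ in it. The conservation laws read

$$
A-n_0={\sum_l}'(1-l)n_l,\qquad B-n_1={\sum_l}'l\,n_l. \tag{13}
$$

We claim that, for every sufficiently large fixed $\mu$,

$$
\mathcal K:=K+\mu S^-S^+/N\ge cQ-C,\qquad Q=T+\mathcal N+1, \tag{14}
$$

where $S^+=\sum_la_l^\dagger b_l$ and $S^-=(S^+)^\dagger$.

Restrict all modes in $\rho_k$ to the window $-\Lambda<l\le\Lambda$, with $\Lambda\ge3$. Apart from the factor $u/N$, the discarded interaction has matrix elements of modulus at most one between pairs $(l,q-l)$ of equal total momentum. They vanish unless some momentum lies outside the window.

The sum over $l$ of $1/(h_l+h_{q-l})$ is at most $4/\Lambda$ for pairs with a member outside the window. It is at most $4$ for pairs not contained in $\{0,1\}$. By the Cauchy–Schwarz inequality, matrix elements between pairs of the latter kind contribute at most $8\Lambda^{-1/2}(A+B)T$ in absolute value.

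The remaining discarded terms move two atoms from the modes $0,1$ to momenta $l$ and $q-l$ of modulus at least $\Lambda-2$, or do the reverse. Their expectation is bounded by

$$
CN\sum_l\langle n_l\rangle^{1/2}\langle n_{q-l}+1\rangle^{1/2}\le CN\Lambda^{-1/2}\langle T+1\rangle. \tag{15}
$$

The restriction thus changes $K$ by at most $C\Lambda^{-1/2}(T+1)$. Within the window, dropping the normal ordering costs only a constant $C_\Lambda$. For $u\ge0$ this already gives $K\ge T/2-C$.

For $u<0$, introduce the weights $w_{lm}=2+\tilde h_l+\tilde h_m$, where $\tilde h_l=\max(h_l-2,0)$. The sum $\sum_l1/w_{l,l+k}$ equals $9/4$ for $k=1$ and $11/6$ for $k=2$. For $k\ge3$ it is at most $(1+\pi)/2$, because $w_{l,l+k}\ge2[l+(k-1)/2]^2+2$. Within the window, the Cauchy–Schwarz inequality gives

$$
\sum_{k\ge1}\rho_k^\dagger\rho_k\le\frac94\sum_{l<m}w_{lm}X_{lm}+C_\Lambda N,
$$

where

$$
X_{lm}=e_{ml}e_{lm}-n_m=\tfrac12n_ln_m+2\mathbf s_l\cdot\mathbf s_m
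$$

and $\mathbf s_l$ is the spin of mode $l$, of magnitude $n_l/2$.

Treat all modes outside the window as one extra mode, with $X_{lm}$ defined by the last expression. Addition of angular momenta gives $X_{lm}\ge-CN$, so including this mode in the sums costs only $C_\Lambda N$. Expanding $\mathbf S^2$ then gives

$$
\begin{aligned}
\sum_{m\ne l}X_{lm}&\le(A+j)n_l+CN,\\
2\sum_{l<m}X_{lm}&\le(A+j)^2+(B-j)^2-n_0^2-n_1^2+CN.
\end{aligned}
$$

The first line uses that the other modes have total spin at least $|S-n_l/2|$. The second keeps only the self-terms of modes 0 and 1.

Now use $A^2-n_0^2\le2A(A-n_0)$, its analog for $B$, Eq. (13), and $-l\le h_l/2$. The second line is then at most $2A\sum'n_l+(A-B)T+CN(1+j)$. Adding the first line with weights $\tilde h_l$, we find

$$
\sum_{l<m}w_{lm}X_{lm}\le(2A-B)T+C_\Lambda N(1+j).
$$

Since $(2A-B)/N=(1+3\zeta)/2+O(\eta)$, condition (2) gives $K\ge cT-C(1+j)$ for small $\eta$ and large $\Lambda$. The term $Cj$ is controlled by $S^-S^+=j(A-B+j+1)\ge cNj$.

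It remains to bound $\mathcal N$. Put $\hat m=b_0^\dagger b_0$. By (13), the occupations of $a_1$, $a_0$ and $b_1$ equal $\hat m$, $A-\hat m$ and $B-\hat m$ up to $CT$. With $\theta=\sqrt{B/A}<1$,

$$
\begin{aligned}
\|(a_0^\dagger b_0+a_1^\dagger b_1)\Phi\|^2&\ge(1-\theta)\left(\|a_0^\dagger b_0\Phi\|^2-\theta^{-1}\|a_1^\dagger b_1\Phi\|^2\right)\\
&\ge(1-\theta)^2A\langle\hat m\rangle-CN\langle T+1\rangle.
\end{aligned}
$$

The other terms of $S^+\Phi$ have squared norm at most $CN\langle T\rangle$. Hence $\mathcal N\le C(S^-S^+/N+T+1)$, which proves (14).

*Second, we make the particle numbers continuous parameters.* Following Ref. [12], omit the occupations of $a_0$ and $b_1$ from each Fock state. They equal $A-\mathcal N_a$ and $B-\mathcal N_b$, where $\mathcal N=\mathcal N_a+\mathcal N_b$. The momentum constraint becomes

$$
J:=\sum_l\left[l\,a_l^\dagger a_l+(l-1)b_l^\dagger b_l\right]=0,
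$$

which does not depend on $A$ or $B$.

In this representation, $\mathcal K-T-\mu z_b$ is a finite sum of terms $N^{1-d/2}W_d\,G(z)$. Here $W_d$ is of degree $d$ in the remaining modes. The coefficient $G$ is a product of $4-d$ factors such as $[z_a-(\mathcal N_a+i)/N]^{1/2}$, with bounded integers $i$. Only $d=2,3,4$ occur, because every term of $\rho_k$ and $S^+$ contains a mode other than $a_0,b_1$.

Each $W_d$ changes $\mathcal N$ by a bounded amount and obeys

$$
|\langle\Phi',W_d\Phi\rangle|\le C\|Q^{1/2}\Phi'\|\,\|(\mathcal N+1)^{d/2-1}Q^{1/2}\Phi\|. \tag{16}
$$

For pair creation, this follows as in (15), using $\sum_l(h_l+1)^{-1}<\infty$. The other quadratic terms are bounded by $C(\mathcal N+1)$. The quartic interaction is controlled by the two-atom Sobolev inequality $\delta(x_1-x_2)\le C(h^{(1)}+h^{(2)}+1)$. The cubic interaction follows by Cauchy–Schwarz between the quartic term and $\mathcal N$. The spin terms are bounded by $C(\mathcal N+1)^{d/2}$.

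Let $\mathcal K_N(z)$ be the restriction of this form to $J=0$ and $\mathcal N\le\nu N/4$. There $G(z)$ is analytic and bounded in a fixed complex neighborhood. Equation (16) and Cauchy's estimate give

$$
|\langle\Phi',[\mathcal K_N(z)-\mathcal K_N(z')]\Phi\rangle|\le C|z-z'|\,\|Q^{1/2}\Phi'\|\,\|Q^{1/2}\Phi\|. \tag{17}
$$

In particular, (14) extends to nearby noninteger particle numbers.

*Third, we find the limiting spectrum.* At $z=(1-\nu,\nu)$, the limit of $\mathcal K_N$ on finite combinations of Fock states is

$$
K_\infty=T+u\sum_{k\ge1}:\!r_k^\dagger r_k\!:+\,\mu\zeta\,\beta^\dagger\beta,
$$

$$
r_k=\sqrt{1-\nu}\,(a_k+a_{-k}^\dagger)+\sqrt\nu\,(b_{1+k}+b_{1-k}^\dagger),\qquad
\beta=\frac{\sqrt{1-\nu}\,b_0+\sqrt\nu\,a_1^\dagger}{\sqrt\zeta}.
$$

On $J=0$ it inherits the bounds $cQ-C\le K_\infty\le CQ$.

The two lowest eigenvalues of $\mathcal K_N$ converge to those of $K_\infty$. The upper bounds follow from the min-max principle. For the lower bounds, (14) and compactness of $Q^{-1}$ give a norm-convergent subsequence of the two orthonormal eigenvectors. Testing their equations against Fock states and using (16) shows that the limits are orthonormal eigenvectors of $K_\infty$.

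To diagonalize $K_\infty$, add $J/2$, which vanishes in our sector. The result splits into commuting blocks labeled by $k$. For $k\ge2$, the modes $a_k,a_{-k},b_{1+k},b_{1-k}$ have bare energies $k(k-\frac12)$, $k(k+\frac12)$, $k(k+\frac32)$ and $k(k-\frac32)$.

For $k=1$, replace $a_1,b_0$ by the canonical pair $\beta$ and $\alpha=(\sqrt{1-\nu}\,a_1+\sqrt\nu\,b_0^\dagger)/\sqrt\zeta$. Then $\beta$ decouples with energy $\mu\zeta-\frac12>0$. The mode $\alpha$ has bare energy $\frac12$ and enters $r_1$ with coefficient $\sqrt\zeta$.

Each block is positive definite if $1+u\chi_k>0$. Here $\chi_k$ is the sum of the squared coefficients in $r_k$, each divided by its bare energy. We find $\chi_1=(8+32\zeta)/15$ and $\chi_k\le88/105$ for $k\ge2$. Both are below $9(1+3\zeta)/8$, so (2) ensures positivity.

The unique ground state is the product of the Bogoliubov vacua, whose pair amplitudes are $O(k^{-2})$. It has $J=0$. Since the spectrum on $J=0$ is discrete, there is a gap.

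After removing the shift due to $J/2$, the frequencies $\Omega$ of block $k$ solve

$$
1=u\left[\frac{1-\nu}{\Omega-k(k-1)}+\frac{\nu}{\Omega-k(k+1)}-\frac{1-\nu}{\Omega+k(k+1)}-\frac{\nu}{\Omega+k(k-1)}\right].
$$

With $\Omega=kw$, the characteristic equation is

$$
w^4-2(k^2+1+u)w^2+4u\zeta w+(k^2-1)(k^2-1+2u)=0.
$$

The vacuum energy of the block is $-2k^2-u$ minus the sum of its two negative-norm frequencies. For $k\ge2$, positivity makes these the two lowest roots. Their sum is $-2k\sqrt{Y_k}$, since the second equation in (6) is the resolvent cubic of this quartic. For $k=1$ they are $0$, which belongs to $\beta$, and $-R$. Summing over $k$ gives (5), independently of $\mu$.

*Fourth, we return to the exact eigenstates.* By (14) and (17), $\mathcal K_N(z)$ is an analytic family of closed forms [13]. Take a circle of fixed radius that encloses only its lowest eigenvalue at the initial $z$. On this circle, the perturbation series for the resolvent converges uniformly in $N$ for $z$ in a fixed neighborhood.

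The lowest eigenvalue $F_N(z)$ and its rank-one projector are therefore analytic and uniformly bounded, and the gap persists. Fix the phases by positive overlap with the initial eigenvector. The eigenvector is then Lipschitz in real $z$, uniformly in $N$. Vitali's theorem gives convergence of the derivatives of $F_N(1-\nu,\nu)$.

To remove the truncation, we use an exponential estimate of a type known for mean-field gases [14]. Let $\Phi$ be a normalized eigenvector of the full $\mathcal K$ with bounded eigenvalue $e$, and put $\tilde\Phi=e^{\lambda\mathcal N}\Phi$. If $\mathcal K^{(i)}$ is the part of $\mathcal K$ that changes $\mathcal N$ by $i$, the eigenvalue equation and (16) imply

$$
\langle\tilde\Phi,(\mathcal K-e)\tilde\Phi\rangle=-\sum_i(\cosh\lambda i-1)\langle\tilde\Phi,\mathcal K^{(i)}\tilde\Phi\rangle\le C\lambda^2\langle\tilde\Phi,Q\tilde\Phi\rangle.
$$

For small fixed $\lambda>0$, Eq. (14) gives $\langle\tilde\Phi,Q\tilde\Phi\rangle\le C\|\tilde\Phi\|^2$. Also $\|\tilde\Phi\|^2\le e^{2\lambda L}+\langle\tilde\Phi,Q\tilde\Phi\rangle/L$ for any $L>0$. Taking $L$ large yields $\|Q^{1/2}e^{\lambda\mathcal N}\Phi\|\le C$.

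By the min-max principle and the gap, truncation thus changes the two lowest eigenvalues and the lowest eigenvector by only $O(e^{-cN})$.

The lowest eigenvector is nondegenerate, so it has definite $j$. If $j\ge1$, lowering $\mu$ by one would lower the lowest eigenvalue by at least $(A-B)/N\ge c$. But $F$ does not depend on $\mu$, so this change is only $o(1)+O(\eta)$. For small $\eta$ we conclude that $j=0$. The eigenvector is therefore $\psi_{A,B}$, which proves (3).

Finally, $a_0$ and $b_1$ act as $\sqrt{A-\mathcal N_a}$ and $\sqrt{B-\mathcal N_b}$. The bound on $\|\mathcal N\psi_{A,B}\|$ and the Lipschitz dependence on $z$ give (4). This completes the proof of Theorem 1. ∎

The internal states can be dispensed with if the interaction is changed. Take spinless bosons with the pair potential $g_0[\delta(x)-2\cos2\pi x]$, where $u\ge0$ and $0<\nu<1$. Let $\psi_{A,B}$ be the lowest state with $A+B$ atoms and momentum $2\pi B$.

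Theorems 1 and 2 then hold with $b_1$ replaced by $a_1$, with all $\sigma$'s equal to one, and with a different function $F$. Equations (9)–(12) now describe the total density, without the prefactor $1/4$ in (12). The proof changes in three places:

1. Only $k\ge2$ appears in $K$, and no spin term is added. The window estimate gives $K\ge T/2-C$ directly.

2. We eliminate $n_0$ and $n_1$ by (13), so that $G(z)$ depends on the two primed sums. In the proof we put $\mathcal N=|A-n_0|+|B-n_1|$, which lies between $\sum'n_l$ and $2T$ and changes by at most 4 in a collision. We truncate at $\mathcal N\le\min(\nu,1-\nu)N/4$. No $\rho_k$ with $k\ge2$ connects modes 0 and 1, so again only $d\ge2$ occurs, and (14), (16) and (17) hold.

3. The limit is $T+u\sum_{k\ge2}:\!r_k^\dagger r_k\!:$, with $b_l$ replaced by $a_l$ and no constraint on $J$. A quadratic Hamiltonian with one-body part $\mathsf h>0$ and pairing $\mathsf k$ has a unique ground state if $\mathsf h^{-1/2}\mathsf k\mathsf h^{-1/2}$ has norm below one and both it and $\mathsf k\mathsf h^{-1/2}$ are Hilbert–Schmidt [15]. Here $\mathsf k$ is bounded and $\mathsf h^{-1}$ is trace class. The norm condition holds because the interaction is nonnegative before normal ordering and $\mathsf h\le CT$ on one-atom states. The ground-state energy of this Hamiltonian defines $F$.

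For an experiment, two hyperfine states with nearly equal scattering lengths in a ring trap are a natural choice. A $\pi/2$ pulse followed by state-selective detection measures $\sigma$. Equality of the couplings matters: a mean-field estimate suggests that a mismatch $\delta u$ adds a term of order $\delta u/N$ to $\Delta$. Our theorems concern exact eigenstates of an isolated gas, and we have not analyzed preparation errors or temperature.

In summary, the linear lifetime of the rotating soliton is not a limit for time crystal eigenstates of the contact Hamiltonian. In its spin-helix eigenstates, one detection produces a rotation that persists at all times. The lifetime of the density-density correlation grows from $N$ to $N^2$. After detection of a small finite fraction $\epsilon$ of the atoms, the rotation stays rigid to accuracy $O(\sqrt\epsilon)$ up to times $N^{3/2}$, compared with $N^{1/2}$ for the soliton. Tuning the coupling extends the lifetime after any fixed number of detections to at least order $N^3$.

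---

[1] F. Wilczek, Phys. Rev. Lett. **109**, 160401 (2012).

[2] P. Bruno, Phys. Rev. Lett. **111**, 070402 (2013); H. Watanabe and M. Oshikawa, Phys. Rev. Lett. **114**, 251603 (2015).

[3] A. Syrwid, J. Zakrzewski, and K. Sacha, Phys. Rev. Lett. **119**, 250602 (2017).

[4] A. Syrwid, A. Kosior, and K. Sacha, EPL **134**, 66001 (2021).

[5] M. Massaro and A. del Campo, arXiv:2611.31370.

[6] V. K. Kozin and O. Kyriienko, Phys. Rev. Lett. **123**, 210602 (2019).

[7] M. Medenjak, B. Buča, and D. Jaksch, Phys. Rev. B **102**, 041117(R) (2020).

[8] J. Javanainen and S. M. Yoo, Phys. Rev. Lett. **76**, 161 (1996); Y. Castin and J. Dalibard, Phys. Rev. A **55**, 4330 (1997).

[9] J. Smyrnakis *et al.*, Phys. Rev. Lett. **103**, 100404 (2009); J. Smyrnakis, M. Magiropoulos, A. D. Jackson, and G. M. Kavoulakis, J. Phys. B **45**, 235302 (2012).

[10] A. Sinatra and Y. Castin, Eur. Phys. J. D **8**, 319 (2000); A. B. Kuklov and J. L. Birman, Phys. Rev. Lett. **85**, 5488 (2000).

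[11] P. Diaconis and D. Freedman, Ann. Probab. **8**, 745 (1980).

[12] M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015); for mixtures, A. Michelangeli, P. T. Nam, and A. Olgiati, arXiv:1803.05413.

[13] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Ch. VII, §4.

[14] D. Mitrouskas and P. Pickl, J. Math. Phys. **64**, 121901 (2023).

[15] P. T. Nam, M. Napiórkowski, and J. P. Solovej, J. Funct. Anal. **270**, 4340 (2016), Theorem 2.
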